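\documentclass[11pt]{llncs}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\eps}{\epsilon}
\def\RR{{\mathbb R}}
\def\cI{{\mathcal I}}

\begin{document}

\title{Why Is Greedy Robust for Near-Linear Valuations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The greedy algorithm maximizes a linear valuation over a matroid exactly. Roughgarden, Talgam-Cohen and Vondr\'ak proved that it achieves a $(1-3\eps)/\alpha$ fraction of the optimum when the valuation is $\alpha$-submodular and pointwise $\eps$-close to linear, and deduced the same guarantee for welfare maximization. We give a simpler proof of their theorem. It uses the augmentation axiom, one telescoping sum, and one application of closeness at the end. It needs no basis exchange theorem, and no separate treatment of the items that the greedy and optimal solutions share. The proof also improves the factor to $1/(\alpha+(\alpha+1)\eps)$, which is at least $(1-2\eps)/\alpha$. Examples show that neither the loss of $1/\alpha$ nor the coefficient $2$ can be avoided.
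\end{abstract}

\section{Introduction}
\label{sec:intro}

Welfare maximization asks for a division of indivisible items among players that makes their total value as large as possible. It is a special case of maximizing a set function over a matroid, and for linear valuations the greedy algorithm solves it exactly \cite{Edm71}. In applications, however, valuations are at best approximately linear.

Roughgarden, Talgam-Cohen and Vondr\'ak \cite{RTV17} studied what survives of this guarantee when every bundle's value may exceed a linear function by a factor of $1+\eps$. They showed that without further assumptions, no algorithm making subexponentially many value queries comes close to the optimum. Their main positive result in the value oracle model is that greedy is robust under one more assumption, $\alpha$-submodularity, which says that an item's marginal value grows by a factor of at most $\alpha$ as other items are added. Greedy then achieves a $(1-3\eps)/\alpha$ fraction of the optimum.

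The difficulty is that the error in a single marginal value can be an $\eps$ fraction of the value of a whole bundle, so the errors cannot be added up item by item. The proof in \cite[Section 4.2]{RTV17} deals with this as follows. It aligns the greedy and optimal bases using the bijective exchange theorem for matroids \cite{Bru69}, and splits the positions into those where the bases agree and those where they differ. It then proves a lemma comparing sums of marginals with linear values, applies it to each group with different parameters, and combines the two estimates.

{\em Our aim is to show that the exchange theorem, the split and the comparison lemma can all be dispensed with.}

\subsection{Our Results}

Let $S$ be the greedy solution and $T$ an optimal basis. The textbook analysis of greedy adds the items of $T$, one at a time, to $S$. We add them to $Z=S\setminus T$ instead. The resulting telescoping sum gives
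\[
v(Z\cup T)-v(Z)\le \alpha\bigl(v(S)-v(\emptyset)\bigr).
\]
Since $Z$ and $T$ are disjoint, a linear valuation satisfies $\ell(T)+\ell(Z)=\ell(Z\cup T)+\ell(\emptyset)$. Combining these two facts proves the theorem of \cite{RTV17} in full generality, with the better factor $1/(\alpha+(\alpha+1)\eps)$ (Theorem~\ref{thm:main}). The argument relies on no outside result.

We also give two examples, which play no part in the proof. The first shows that a loss of $1/\alpha$ is unavoidable for greedy, however small $\eps>0$ is. The second shows that for submodular valuations our factor $1/(1+2\eps)$ is correct up to $O(\eps^2)$.

\subsection{Related Work and Organization}

\emph{Near-linear valuations.} The model, the theorem and its application to welfare are from \cite{RTV17}, which contains the only earlier proof that we know of. The idea of applying closeness to whole sets, rather than to single marginals, is also theirs.

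\emph{The classical analysis of greedy.} Fisher, Nemhauser and Wolsey \cite{FNW78} proved the factor $1/2$ for submodular valuations. Lehmann, Lehmann and Nisan \cite{LLN06} introduced $\alpha$-submodularity and obtained the factor $1/(1+\alpha)$ for welfare maximization. Gatmiry and Gomez-Rodriguez \cite{GG18} give a short proof of this factor for all matroids, by a telescoping sum that starts at $S$. Our Lemma~\ref{lem:greedy} is a variant of this standard computation, and our contribution is the choice of starting set. Under the weaker assumption of a bounded submodularity ratio, greedy has no constant guarantee over matroids \cite{FW26}.

\emph{Curvature.} Conforti and Cornu\'ejols \cite{CC84} proved the factor $1/(1+\kappa)$ for submodular valuations of curvature $\kappa$, that is, when no item ever loses more than a $\kappa$ fraction of its marginal value; see \cite{RV18} for a refinement. We borrow from \cite{CC84} the device of ordering the optimal basis backwards by repeated augmentation. These analyses, like that of \cite{RTV17}, account for the shared items separately. Their results do not imply Theorem~\ref{thm:main} even for $\alpha=1$, because a valuation that is $\eps$-close to linear can have curvature $1$.\footnote{Take a unit-demand valuation on two items, with values $1$ and $\eps\le 1$.}

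\subsubsection{Organization.}

Section~\ref{sec:prelims} gives the definitions, Section~\ref{sec:greedy} contains the whole proof, and Section~\ref{sec:open} lists open questions. The two examples are in Appendix~\ref{appx:negative}.

\section{Preliminaries}
\label{sec:prelims}

\subsubsection{Model and Notation.}

Let $M$ be a set of $m$ items. A \emph{valuation} is a function $v:2^M\to\RR_+$ that is monotone under inclusion; we allow $v(\emptyset)>0$. We write $v(x\mid X)=v(X\cup\{x\})-v(X)$ for the \emph{marginal value} of an item $x$ given a bundle $X$. If $X=(x_1,\dots,x_k)$ is ordered, then $X_j=\{x_1,\dots,x_{j-1}\}$ is the set of items that precede $x_j$.

A \emph{market} has $n$ players with valuations $v_1,\dots,v_n$. An \emph{allocation} gives them disjoint bundles, and its \emph{welfare} is the sum of their values for these bundles.

\subsubsection{Valuation Classes.}

Let $\eps\ge0$ and $\alpha\ge1$. A valuation $\ell$ is \emph{linear} if $\ell(X)=c+\sum_{x\in X}l_x$ for some nonnegative numbers $c$ and $l_x$. A valuation $v$ is
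\begin{itemize}
\item[$\bullet$] \emph{$\eps$-close} to $\ell$ if $\ell(X)\le v(X)\le(1+\eps)\ell(X)$ for all $X$;
\item[$\bullet$] \emph{$\alpha$-submodular} if $v(x\mid Y)\le\alpha\, v(x\mid X)$ whenever $X\subseteq Y$ and $x\notin Y$.
\end{itemize}
The case $\alpha=1$ is ordinary submodularity.

\subsubsection{Matroids and the Greedy Algorithm.}

A \emph{matroid} $(M,\cI)$ is a nonempty family $\cI$ of \emph{independent} sets that is closed under taking subsets and satisfies the \emph{augmentation axiom}: if $X,Y\in\cI$ and $|X|<|Y|$, then $X\cup\{y\}\in\cI$ for some $y\in Y\setminus X$. Maximal independent sets are called \emph{bases}. By the axiom they all have the same size $k$, the \emph{rank}.

The \emph{greedy algorithm} starts from the empty set. As long as some new item can be added without losing independence, it adds such an item of largest marginal value, with ties broken arbitrarily. Its output is a basis $S=(s_1,\dots,s_k)$, which we list in order of selection.

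\section{The Guarantee for Greedy}
\label{sec:greedy}

\begin{theorem}
\label{thm:main}
Suppose that $v$ is $\alpha$-submodular and $\eps$-close to a linear valuation $\ell$. For every matroid, the greedy solution $S$ and every independent set $T$ satisfy
\[
v(S)\ \ge\ \frac{v(T)}{\alpha+(\alpha+1)\eps}\ \ge\ \frac{1-2\eps}{\alpha}\,v(T).
\]
\end{theorem}

Taking $T$ to be optimal gives, in particular, the factor $(1-3\eps)/\alpha$ of \cite{RTV17}. The consequence for welfare follows by the usual reduction \cite{LLN06,RTV17}.

\begin{corollary}
\label{cor:welfare}
If every player's valuation is $\alpha$-submodular and $\eps$-close to linear, then an allocation with at least a $1/(\alpha+(\alpha+1)\eps)$ fraction of the optimal welfare can be found in polynomial time using value queries.
\end{corollary}

\begin{proof}
Allocations correspond to sets of player--item pairs in which no item appears twice, and these sets form a matroid. For any set $X$ of pairs, let $X^i$ be the items paired with player $i$, and put $v(X)=\sum_i v_i(X^i)$. Every marginal of $v$ is a marginal of a single $v_i$, so $v$ is monotone and $\alpha$-submodular. If $v_i$ is $\eps$-close to the linear valuation $\ell_i$, then $v$ is $\eps$-close to the linear valuation $X\mapsto\sum_i\ell_i(X^i)$. Theorem~\ref{thm:main} therefore applies, and greedy makes $O(nm^2)$ value queries.
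\qed
\end{proof}

\subsubsection{Proof Idea.}

If we add the items of $T$ to $S$, then the items of $S\cap T$ contribute nothing, and their value has to be recovered by a second argument. If we add them to $S\setminus T$, then every item of $T$ contributes in the same way. The only concern is that $\alpha$-submodularity compares marginals on nested sets, so the set we have built by step $j$ must contain the greedy prefix $S_j$. It turns out that this holds automatically. The following lemma carries out this plan, and makes no use of closeness.

\begin{lemma}
\label{lem:greedy}
Let $v$ be $\alpha$-submodular, let $S$ be the greedy solution, let $T$ be a basis, and let $Z=S\setminus T$. Then
\[
v(Z\cup T)-v(Z)\le\alpha\bigl(v(S)-v(\emptyset)\bigr).
\]
\end{lemma}

\begin{proof}
We label the items of $T$ as $t_k,t_{k-1},\dots,t_1$, in this order. When $t_j$ is to be chosen, the unlabeled items form an independent set of size $j$, while $|S_j|=j-1$. By augmentation, we can choose an unlabeled item $t_j\notin S_j$ with $S_j\cup\{t_j\}\in\cI$. Greedy could have selected this item at step $j$, so $v(t_j\mid S_j)\le v(s_j\mid S_j)$.

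For $i\ge j$ we have $t_i\notin S_i\supseteq S_j$. Thus $S_j$ contains none of $t_j,\dots,t_k$, which means that $S_j\subseteq Z\cup T_j$. Since $t_j\notin Z\cup T_j$, $\alpha$-submodularity gives
\[
v(t_j\mid Z\cup T_j)\ \le\ \alpha\, v(t_j\mid S_j)\ \le\ \alpha\, v(s_j\mid S_j).
\]
Summing over $j=1,\dots,k$, both ends telescope to the claimed inequality.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By monotonicity we may enlarge $T$ to a basis. The set $Z=S\setminus T$ is disjoint from $T$, so $\ell(T)+\ell(Z)=\ell(Z\cup T)+\ell(\emptyset)$. Closeness, followed by Lemma~\ref{lem:greedy} and $v(\emptyset)\le\alpha v(\emptyset)$, gives
\[
v(T)+v(Z)\ \le\ (1+\eps)\bigl(v(Z\cup T)+v(\emptyset)\bigr)\ \le\ (1+\eps)\bigl(\alpha v(S)+v(Z)\bigr).
\]
Subtracting $v(Z)$ and using $v(Z)\le v(S)$, we obtain $v(T)\le(\alpha+\alpha\eps+\eps)\,v(S)$. The second inequality of the theorem holds because $\alpha+\alpha\eps+\eps\le\alpha(1+2\eps)$ and $1/(1+2\eps)\ge1-2\eps$.
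\qed
\end{proof}

\begin{remark}
Once $T$ is labeled, the proof uses only that $t_j\notin S_j$ and $v(t_j\mid S_j)\le v(s_j\mid S_j)$. The guarantee of Corollary~\ref{cor:welfare} therefore also holds for the online algorithm of \cite{LLN06}, which gives each arriving item to a player whose marginal value for it is largest. Here $s_j$ pairs the $j$th item with the player who receives it, and $t_j$ pairs it with its owner in an optimal allocation of all the items.
\end{remark}

\section{Conclusions and Open Questions}
\label{sec:open}

The two hypotheses of Theorem~\ref{thm:main} do separate jobs. Approximate submodularity bounds the gain from adding $T$ to $S\setminus T$, and near-linearity says that this gain is almost the full value of $T$. We leave two questions.
\begin{itemize}
\item[$\bullet$] What is the exact worst-case ratio of greedy as a function of $\alpha$ and $\eps$? For $\alpha=1$ and $0<\eps<1$, it lies between $1/(1+2\eps)$ and $(1+\eps)/(1+3\eps)$.
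\item[$\bullet$] Is there an equally short robustness argument, necessarily for a different algorithm, for submodular valuations close to gross substitutes? Whether a $(1-O(\eps))$-approximation is possible there with value queries is asked in \cite{RTV17}. Our proof depends on additivity over disjoint sets and does not address this case.
\end{itemize}

\appendix
\section*{APPENDIX}
\setcounter{section}{0}

\section{Negative Examples for Greedy}
\label{appx:negative}

In both examples, the items form two disjoint bases $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$. We break ties so that greedy returns $A$, and let $k$ tend to infinity.

\subsection{The Dependence on $\alpha$}

\begin{proposition}
For every $\alpha\ge1$ and $\eps>0$, there are instances satisfying the hypotheses of Theorem~\ref{thm:main} on which $v(A)/v(B)$ tends to $1/\alpha$.
\end{proposition}

\begin{proof}
Let the independent sets be those of size at most $k$, and define
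\[
\ell(X)=\frac{\alpha-1}{\eps}+|X\cap A|+\alpha|X\cap B|,
\qquad
v(X)=\begin{cases}\ell(X)+\alpha-1&\text{if }X\subseteq A,\\ \ell(X)&\text{otherwise.}\end{cases}
\]
Since $\alpha-1=\eps\,\ell(\emptyset)\le\eps\,\ell(X)$, the valuation $v$ is $\eps$-close to $\ell$. A new item of $A$ always has marginal value $1$. A new item of $B$ has marginal value $1$ given a subset of $A$, and $\alpha$ given any other set. Hence $v$ is monotone and $\alpha$-submodular, and greedy may select all of $A$. Finally, $v(A)=k+O(1)$ and $v(B)=\alpha k+O(1)$ as $k\to\infty$.
\qed
\end{proof}

\subsection{The Dependence on $\eps$}

The next construction adapts the geometric examples that show the curvature bound of \cite{CC84} to be tight.

\begin{proposition}
For $\alpha=1$ and every $0<\eps<1$, there are instances satisfying the hypotheses of Theorem~\ref{thm:main} on which $v(A)/v(B)$ tends to $\frac{1+\eps}{1+3\eps}=1-2\eps+O(\eps^2)$.
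\end{proposition}

\begin{proof}
Call a set independent if it contains at most one of $a_j,b_j$ for each $j$. Let $q=\frac{1-\eps}{1+\eps}$, and let $w$ be the additive function with $w(a_j)=q^{j-1}$, $w(b_1)=1$ and $w(b_{j+1})=w(a_j)$. For $j<k$, call $a_j$ and $b_{j+1}$ \emph{partners}. Define
\[
v(X)=w(X)-(1-q)\sum_{j<k\,:\ a_j,\,b_{j+1}\in X}q^{j-1}.
\]
The marginal value of an item is its weight, multiplied by $q$ if its partner is present. So $v$ is monotone and submodular. Two partners together keep a fraction $\frac{1+q}{2}=\frac{1}{1+\eps}$ of their weight, so $v$ is $\eps$-close to the linear valuation $w/(1+\eps)$.

Suppose that greedy has selected $a_1,\dots,a_{j-1}$. The items it can add are $a_i$ and $b_i$ for $i\ge j$. Both $a_j$ and $b_j$ have marginal value $q^{j-1}$, and the others have weight at most $q^{j-1}$. Greedy may therefore select $a_j$, and by induction it may return $A$. As $k\to\infty$ we have $v(A)\to\frac1{1-q}$ and $v(B)\to1+\frac1{1-q}$, so the ratio tends to $\frac{1}{2-q}=\frac{1+\eps}{1+3\eps}$.
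\qed
\end{proof}

\end{document}
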